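# Finding Small Sparse Cuts in Almost-Linear Time with the Multiflow Voter Process

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Small Set Expansion, the problem of finding a set of at most $s$ vertices whose boundary is small relative to its size. Anand, Lee, Li and Saranurak gave a polynomial-time bicriteria $O(\log k)$-approximation, where $k$ is the number of edges cut by the target set. They asked whether a $\mathrm{polylog}(k)$-approximation is possible in almost-linear time. We answer this question with the full ratio $O(\log k)$. For every fixed $\varepsilon>0$, our algorithm returns a set of at most $(1+\varepsilon)s$ vertices at the cost of polylogarithmically many maximum flows. Earlier almost-linear time algorithms, based on tree cut sparsifiers, have ratios above $\log^{3/2}n$. Our method, the multiflow voter process, lets vertices copy labels along a maximum free multiflow between the current label classes. We show that every obstruction to this flow is a small sparse set, and that the presence of any small sparse set is likely to force an obstruction within $O(\log k)$ rounds. The results extend to edge capacities, conductance and terminal expansion.

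## 1 Introduction

This article concerns fast algorithms for locating a small, weakly attached cluster in a graph. The problem arises in community detection and in graph partitioning with size constraints. Under the name Small Set Expansion it is also central to the theory of approximation [26]. Without a size constraint, sparse cuts can be approximated with a few maximum flows [17, 22]. With one, the best ratios have required linear programs, semidefinite programs or large families of trees. We show that maximum flows suffice for the best published ratio in terms of the cut size.

Throughout, $G=(V,E)$ is an undirected graph with $n$ vertices, $m$ edges and integer capacities $c_e\ge1$. For $X\subseteq V$, we write $\delta(X)$ for the total capacity of the edges with exactly one end in $X$. The sparsity of $X$ is $\delta(X)/|X|$. We are told that some set of at most $s$ vertices has sparsity at most $\phi$, and we wish to find a set that is nearly as good. Section 2 gives the precise formulation. We begin with an example of the difficulty.

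### 1.1 Small Clusters in the Torus

Consider the $q\times q$ torus with $q$ even, and let $s=r^2$ with $r\ll q$. An $r\times r$ square cuts $k=4r$ edges and has sparsity $4/r$. A band containing half of the vertices has the much smaller sparsity $4/q$.

The usual flow algorithms try to route flow between two halves of the vertex set, and output a cut that blocks the flow. Such a cut is sparse, but nothing limits its size. Any sparsity threshold that admits the square also admits the band. We therefore need a flow problem whose obstructions are all small. We also want the approximation ratio to depend on $r$ and not on $q$.

### 1.2 Multiflow Voter Process

Give every vertex its own label, and call a label class a *group*. In each round, route as much flow as possible between distinct label classes, with each vertex serving as an endpoint for at most one unit. By a theorem of Lovász and Cherkassky, all groups can reach their individual maxima at once. If a group can exchange only a little flow, then it nearly coincides with a sparse set, and we output that set.

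Otherwise each label tosses a coin. On heads, each of its vertices follows a random flow path and copies the label at the other end. Groups that grow too large lose their label. We call this the *multiflow voter process* (MVP).

Two estimates drive the analysis. First, little flow leaves a sparse set $S$, so most of $S$ keeps labels that originated in $S$. Second, a group that exchanges much flow has a fluctuating size, so all labels from $S$ disappear within logarithmically many rounds. These statements are compatible only if the process has already produced an output.

### 1.3 Related Work

In polynomial time, Räcke's decomposition trees give an $O(\log n)$-approximation for Small Set Expansion [24]. If the size bound may be exceeded by a constant factor, the known ratios include $O(\sqrt{\log n\log(n/s)})$ [4] and $O(\log s)$ [10].

The closest work is that of Anand, Lee, Li and Saranurak [2], who obtain $O(\log k)$ with a constant size violation by rounding a linear program. They also give an almost-linear time $O(\log^2k)$-approximation for Sparsest Cut, which does not control the size of its output. In Section 1.1 of [2] they leave open whether Small Set Expansion has a $\mathrm{polylog}(k)$-approximation in almost-linear time.

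As noted in [2], the available fast method is dynamic programming on a tree cut sparsifier, which gave $O(\log^4n)$ using [25]. Such trees can now be built with quality $O(\log^2n\log\log n)$ in near-linear time [1, 11]. For fixed $\gamma>0$, quality $O(\log^{3/2}n\log\log n)$ is possible in time $\tilde O(m+n^{1+\gamma})$ [12]. The optimal worst-case quality of a single tree is $\Theta(\log n)$ [9], so quality bounds alone cannot give a ratio that depends only on $k$. Random walk methods [18, 23] control the size of the output and can run locally, but they lose a square root in the conductance.

Several of our ingredients are known.

- The free multiflow theorem is due to Lovász [20] and Cherkassky [7]. Our implementation follows the divide-and-conquer method of Ibaraki, Karzanov and Nagamochi [16], with the sum-and-difference proof of Hu's two-commodity theorem [15].
- The cuts that we compute are isolating cuts [19]. Their objective resembles that of cut improvement [3].
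- Sample sets were introduced in [8], and [2] uses them to replace $\log s$ by $\log k$. We do the same, constructing them by the depth-first linearization used in [13].
- Label copying comes from the voter model [14]. Square-root potentials appear in the analysis of evolving sets [21] and of voter models [5].

The new step is to run a voter process, with one coin per label, on the multiflow defined by its own labels, and to analyze it against one fixed target set.

### 1.4 Contributions

This paper makes four contributions. (1) We introduce the MVP and prove that it finds small sparse sets at a logarithmic loss in sparsity. (2) We give an adaptive version that needs to know neither the size nor the cut value of the target set. (3) Our main result, Theorem 10, shows that this version has ratio $O(\varepsilon^{-2}\log((k+2)/\varepsilon))$ and size violation $1+\varepsilon$. For fixed $\varepsilon$ it runs in almost-linear time, which settles the question of [2]. (4) We derive the resulting guarantees for conductance and for Sparsest Cut.

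## 2 Problem Setup

We measure sets by vertex weights $\pi:V\to\mathbb Z_{\ge0}$ and write $\pi(X)=\sum_{v\in X}\pi(v)$. Three choices are of particular interest.

*Cardinality.* The choice $\pi\equiv1$ is Small Set Expansion as posed in [2].

*Volume.* In an unweighted graph, $\pi(v)=\deg(v)$ makes $\delta(X)/\pi(X)$ the conductance of $X$.

*Terminals.* If $\pi$ is the indicator of a set of terminals, we obtain terminal expansion.

The input size is $M=n+m+\pi(V)$, which is $O(n+m)$ in all three cases. Capacities are at most $M^{O(1)}$. We work in the word RAM with access to uniform random integers. "With high probability" means with probability at least $1-M^{-D}$, for any fixed $D$.

For $\phi>0$ and $1\le s\le\pi(V)$, the class of target sets is
$$
\mathcal C(\phi,s)=\{S\subseteq V:\ 0<\pi(S)\le s,\ \ \delta(S)\le\phi\,\pi(S)\}.
$$
When the class is nonempty, we put $k=\min\{\delta(S):S\in\mathcal C(\phi,s)\}$.

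### 2.1 Bicriteria Approximation

**Definition 1.** An algorithm is an **$(\alpha,\beta)$-approximation** if, whenever $\mathcal C(\phi,s)$ is nonempty, it returns with high probability a member of $\mathcal C(\alpha\phi,\beta s)$.

The algorithm is given $\phi$ and $s$, but not $k$. If it finds no set, it reports that $\mathcal C(\phi,s)$ is empty. The question in [2] asks for $\alpha=\mathrm{polylog}(k)$ and $\beta=O(1)$ in time $M^{1+o(1)}$.

## 3 Classical Results

The MVP acts on a set $T$ of at most $M$ *tokens*, each located at a vertex. A vertex may hold several tokens. We write $T(X)$ for the set of tokens located in $X$, and $\tau(X)=|T(X)|$. This section records two known tools in the form that we need. Both are proved in the appendices.

### 3.1 Free Multiflows

Suppose that the tokens are partitioned into nonempty classes $g_a$, and let $B\le M^{O(1)}$ be a positive integer. Define
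$$
\lambda_a=\min_{X\subseteq V}\left\{\frac{\delta(X)}{B}+|g_a\,\triangle\,T(X)|\right\}. \tag{1}
$$
Taking $X=\emptyset$ shows that $\lambda_a\le|g_a|$. The value $\lambda_a$ is small exactly when $g_a$ is close to a set with small boundary. For a matrix $F$ indexed by tokens, write $F(A,A')=\sum_{u\in A,\,v\in A'}F_{uv}$.

**Proposition 2** (after [7, 16, 20]). *There is a symmetric nonnegative matrix $F$, indexed by $T$, with the following properties.*

*(a) Every row sum is at most $1$, and $F_{uv}=0$ when $u$ and $v$ are in the same class.*

*(b) $F(g_a,T)=\lambda_a$ for every class.*

*(c) $F(T(S),T\setminus T(S))\le\delta(S)/B$ for every $S\subseteq V$.*

*One can compute a minimizer $X_a$ of (1) for every class, and sample a partner $p(u)$ for every token, so that $\Pr[p(u)=v]=F_{uv}$ for $v\ne u$ and $p(u)=u$ with the remaining probability. The cost is maximum flows on graphs of total size $O(M\log M)$, plus $O(M\log^2M)$ time.*

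**Example (Torus).** Place one token at each vertex. If $g_a$ is an $r\times r$ square, then $\lambda_a\le4r/B$. A large square can therefore exchange only a small fraction of its mass. The band has a smaller sparsity, but it is heavily penalized in (1) because it is far from the square.

### 3.2 Sample Sets

**Lemma 3** (after [2, 8, 13]). *Let $G$ be connected and let $b\ge1$ be an integer. In time $O(M)$ one can place at most $\pi(V)$ tokens, all at vertices of positive weight, so that*
$$
|b\,\tau(X)-\pi(X)|\le(b-1)(\delta(X)+1)\qquad\text{for all }X\subseteq V. \tag{2}
$$

Thus one token can stand for $b$ units of weight on every set of sparsity well below $1/b$.

## 4 Multiflow Voter Process

We first fix the tokens and all parameters, and measure sets by $\tau$. Section 5 chooses the parameters.

### 4.1 Derivation of the MVP

We would like to move labels in a way that hardly disturbs any sparse cut. Proposition 2 provides one. Let $L=\operatorname{diag}(F\mathbf 1)-F$ be the Laplacian of $F$, and consider the low-pass filter
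$$
P=I-\tfrac12L .
$$
It is symmetric and doubly stochastic. For $Q=T(S)$ and $\bar Q=T\setminus Q$, property (c) gives
$$
\mathbf 1_{\bar Q}^{\top}P\,\mathbf 1_Q=\tfrac12F(Q,\bar Q)\le\frac{\delta(S)}{2B}. \tag{3}
$$
So the indicator of a sparse set passes through $P$ almost unchanged. We choose a random update that acts as $P$ in expectation. A whole group shares one coin, which makes its size fluctuate by a constant factor.

**Definition 4.** The **MVP** has parameters $\eta\in(0,1/10]$, a real $t\ge1$, and positive integers $B$ and $R$. Each token $u$ has a label $\ell(u)\in T\cup\{\bot\}$, initially $\ell(u)=u$. Put $g_a=\ell^{-1}(a)$. A *group* is a nonempty class $g_a$ with $a\ne\bot$. The process performs the following round $R$ times.

1. *Route.* Apply Proposition 2 to the nonempty label classes, including $g_\bot$.
2. *Test.* If some group has $\lambda_a<\eta|g_a|$, output $X_a$ and stop.
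3. *Copy.* Draw a fresh independent fair bit $\xi_a$ for each label, including $\bot$. Simultaneously, every token $u$ with $\xi_{\ell(u)}=1$ takes the old label of $p(u)$.
4. *Retire.* Give the label $\bot$ to every token in a group of size greater than $(1+\eta)t$.

The class $g_\bot$ takes part in the copy step like any other class, but it is never tested.

### 4.2 Theoretical Analysis of the MVP

Fix $S\subseteq V$ with $1\le\tau(S)\le t$, and put $Q=T(S)$. Let $A=\{u:\ell(u)\in Q\}$ be the set of tokens whose label originated in $S$. We follow two potentials,
$$
\Phi=|Q\setminus A|+\frac1\eta\,|A\setminus Q|,\qquad \Psi=\sum_{a\in Q}\sqrt{|g_a|}.
$$
The first measures how far $A$ has drifted from $Q$. Its weights are chosen so that retirement never increases it. The second vanishes exactly when $A$ is empty.

In the next two lemmas we condition on the past and on the current matrix $F$, in a round that produces no output. Primes denote values at the end of the round.

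**Lemma 5.** $\ \mathbb E\,\Phi'\le\Phi+\delta(S)/(\eta B)$.

**Lemma 6.** $\ \mathbb E\,\Psi'\le(1-\eta^2/32)\,\Psi$.

Together they give the basic guarantee.

**Theorem 7.** *Let $R\ge32\eta^{-2}\ln(4t)$.*

*(a) Every output $X$ of the MVP satisfies*
$$
1\le\tau(X)\le(1+\eta)^2t,\qquad \delta(X)\le2\eta B\,\tau(X).
$$

*(b) The MVP produces an output with probability at least $1/2$ if some $S\subseteq V$ satisfies*
$$
1\le\tau(S)\le t,\qquad \delta(S)\le\frac{\eta B}{4R}\,\tau(S).
$$

The proofs are in Appendix A. The sparsities in (a) and (b) differ by a factor of $8R$, which we may take to be $O(\eta^{-2}\log(4t))$. The total number of tokens does not enter, because the analysis follows only the labels that start in $S$.

## 5 The Adaptive MVP

Two tasks remain. We must make $t$ nearly linear in the cut value, and we must remove the need to know anything about $S$.

Fix $\varepsilon\in[1/M,1]$ and put $\eta=\varepsilon/10$. Given a guess $\kappa\ge1$ for $\delta(S)$ and a guess $\sigma\ge1$ for $\pi(S)$, define
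$$
R=\left\lceil\frac{300}{\eta^2}\ln\frac\kappa\eta\right\rceil,\qquad
\theta=\frac{\eta\sigma}{16R\kappa},
$$
$$
(b,B)=\begin{cases}(\lfloor\theta\rfloor,\,1),&\theta\ge1,\\(1,\,\lceil1/\theta\rceil),&\theta<1,\end{cases}
\qquad t=\frac{(1+\eta)\sigma}{b}.
$$
On a connected graph, let $\mathrm{MVP}(\kappa,\sigma)$ denote the MVP with these parameters and the tokens of Lemma 3.

**Proposition 8.** *(a) Every output $X$ of $\mathrm{MVP}(\kappa,\sigma)$ satisfies*
$$
0<\pi(X)\le(1+\varepsilon)\sigma,\qquad \delta(X)\le128R\,\frac\kappa\sigma\,\pi(X).
$$

*(b) If some $S$ has $\sigma/2<\pi(S)\le\sigma$ and $\delta(S)\le\kappa$, then there is an output with probability at least $1/2$.*

The ratio in (a) grows with $\kappa$ through $R$, so we try the smaller values of $\kappa$ first.

**Definition 9.** The **adaptive MVP** returns a connected component of weight in $(0,s]$ if there is one. Otherwise it tries $\kappa=1,2,4,\dots$ in increasing order, up to the first value that is at least $\sum_ec_e$. For each $\kappa$ it tries every $\sigma\in\{s,s/2,s/4,\dots\}$ with $\sigma\ge1$ and $\kappa\le2\phi\sigma$. For each pair it runs $\mathrm{MVP}(\kappa,\sigma)$ independently $\lceil D\log_2M\rceil$ times on every component that receives a token. It returns the first output.

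**Theorem 10.** *The adaptive MVP is an $(\alpha,1+\varepsilon)$-approximation with*
$$
\alpha=O\!\left(\frac1{\varepsilon^2}\log\frac{k+2}{\varepsilon}\right).
$$
*It computes maximum flows on graphs of total size $O(\varepsilon^{-2}M\log^5M)$, with integer capacities at most $M^{O(1)}$. It uses $O(\varepsilon^{-2}M\log^6M)$ additional time. In particular, it runs in time $\varepsilon^{-2}M^{1+o(1)}$.*

The last sentence uses the theorem of [6]: an exact maximum flow in a graph of size $m'$, with integer capacities at most $U$, can be computed deterministically in time $(m')^{1+o(1)}\log^{O(1)}(2U)$. A recent preprint of Wice [28] gives expected time $m'\log^{O(1)}(m'+U)$. With that algorithm, the adaptive MVP takes expected time $\varepsilon^{-2}M\log^{O(1)}M$.

## 6 Specific Partitioning Problems

We now specialize Theorem 10 and compare it with earlier guarantees. In this section $G$ is a simple unweighted graph, $\varepsilon\in(0,1]$ is fixed, and $\log k$ stands for $\log(k+2)$.

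### 6.1 Small Set Expansion

**Corollary 11.** *Small Set Expansion and its terminal version have an $(O(\log k),1+\varepsilon)$-approximation running in time $(n+m)^{1+o(1)}$.*

This is Theorem 10 with $\pi\equiv1$, or with $\pi$ the indicator of the terminals. It answers the question of [2] and matches the ratio obtained there in polynomial time. Since $k\le n^2$, the ratio is always $O(\log n)$. So, at the price of the factor $1+\varepsilon$ in size, it improves on the fast tree methods for every value of $k$.

### 6.2 Conductance

**Corollary 12.** *Suppose that some set of positive volume at most $s$ has conductance at most $\phi\le1$. In time $(n+m)^{1+o(1)}$ one can find, with high probability, a set of volume at most $(1+\varepsilon)s$ and conductance $O(\phi\log(2+\phi s))$.*

Here $\pi=\deg$ and $k\le\phi s$. With a constant violation of the volume bound, random walks give conductance $O(\sqrt{\phi\log s})$ [18, 23]. Corollary 12 is asymptotically stronger whenever that bound tends to zero, although our algorithm is not local.

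### 6.3 Sparsest Cut

**Corollary 13.** *Suppose that some nonempty set of at most $n/2$ vertices cuts $k$ edges and has sparsity at most $\phi$. In time $(n+m)^{1+o(1)}$ one can find, with high probability, a nonempty set of at most $n/2$ vertices with sparsity $O(\phi\log k)$.*

To see this, take $s=n/2$ and $\varepsilon=1/2$. The output has $|X|\le3n/4$, so the smaller of $X$ and $V\setminus X$ has at least $|X|/3$ vertices. The almost-linear time ratio in [2] is $O(\log^2k)$.

## 7 Conclusion

We have shown that small sparse sets can be found at the cost of polylogarithmically many maximum flows, with a loss of $O(\log k)$ in sparsity and $1+\varepsilon$ in size. The free multiflow ensures that every obstruction is close to a single group, and hence small. The voter process ensures that a sparse target set is likely to force an obstruction.

The algorithm is randomized, and its guarantee is bicriteria. We do not know whether the same ratio and running time can be achieved deterministically, or with no violation of the size bound.

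## A Proofs

**Proof of Lemma 3.** List the vertices in the preorder of a spanning tree. The tree paths between consecutive vertices together use each tree edge at most twice. Since capacities are at least $1$, membership in $X$ changes at most $2\delta(X)$ times along the list. Hence $X$ is a union of at most $\delta(X)+1$ intervals.

Now replace each $v$ by $\pi(v)$ consecutive copies, which does not increase the number of intervals. Place a token at every $b$-th entry. An interval of length $x$ contains $\lfloor x/b\rfloor$ or $\lceil x/b\rceil$ tokens, so $b$ times its token count is within $b-1$ of $x$. Summing over the intervals gives (2). ∎

**Proof of Lemma 5.** Let $\tilde A$ be the value of $A$ just after the copy step. Token $u$ takes the old label of $v\ne u$ with probability $F_{uv}/2=P_{uv}$, and otherwise keeps its own. Hence $\mathbb E\,\mathbf 1_{\tilde A}=P\mathbf 1_A$. Since $P$ is symmetric and stochastic,
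$$
\mathbb E|Q\setminus\tilde A|=\sum_{v\notin A}(P\mathbf 1_Q)_v\le|Q\setminus A|+\sum_{v\notin Q}(P\mathbf 1_Q)_v\le|Q\setminus A|+\frac{\delta(S)}{2B}.
$$
The first inequality bounds each term with $v\in Q$ by $1$, and the second is (3). In the same way,
$$
\mathbb E|\tilde A\setminus Q|=\sum_{v\in A}(P\mathbf 1_{\bar Q})_v\le|A\setminus Q|+\frac{\delta(S)}{2B}.
$$
So the copy step raises $\Phi$ in expectation by at most $(1+1/\eta)\delta(S)/(2B)\le\delta(S)/(\eta B)$.

Now consider a group $g$ that is retired. If its label is not in $Q$, then $A$ does not change. If its label is in $Q$, then $g$ leaves $A$, and $\Phi$ changes by
$$
|g\cap Q|-\frac1\eta\,|g\setminus Q|.
$$
We have $|g\cap Q|\le t$ and $|g|>(1+\eta)t$, so $|g\setminus Q|>\eta t$. The change is therefore negative. ∎

**Proof of Lemma 6.** An empty class $g_a$ with $a\in Q$ stays empty. Consider a group $g_a$ of size $x$, and let $\tilde x$ be its size after the copy step. The round produces no output, so $\eta x\le\lambda_a\le x$.

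Condition on $\xi_a$. By Proposition 2(a) and (b), the expected number of tokens that leave the group is $\xi_a\lambda_a$. Tokens outside the group use coins that are independent of $\xi_a$. By the symmetry of $F$, the expected number that join is $\frac12F(T\setminus g_a,g_a)=\lambda_a/2$. Thus $\mathbb E[\tilde x\mid\xi_a]$ equals $x(1+y)$ or $x(1-y)$, each with probability $1/2$, where
$$
y=\frac{\lambda_a}{2x}\in\left[\frac\eta2,\frac12\right].
$$
By Jensen's inequality,
$$
\mathbb E\sqrt{\tilde x}\le\sqrt x\;\frac{\sqrt{1+y}+\sqrt{1-y}}2\le\sqrt x\left(1-\frac{y^2}8\right)\le\sqrt x\left(1-\frac{\eta^2}{32}\right).
$$
The middle inequality holds because all coefficients of positive even order in the series for $\sqrt{1+y}$ are negative. Sum over $a\in Q$, and note that retirement can only decrease $\Psi$. ∎

**Proof of Theorem 7.** (a) At the start of each round, every group has size at most $(1+\eta)t$. If $X=X_a$ is output, then (1) gives
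$$
\frac{\delta(X)}B+|g_a\triangle T(X)|<\eta|g_a|.
$$
Therefore
$$
0<(1-\eta)|g_a|<\tau(X)<(1+\eta)|g_a|\le(1+\eta)^2t.
$$
It also follows that $\delta(X)<\eta B|g_a|\le2\eta B\,\tau(X)$.

(b) Let $\mathcal E_j$ be the event that the first $j$ rounds produce no output. Define $\Phi_j$ and $\Psi_j$ to be the potentials after round $j$ on $\mathcal E_j$, and zero off $\mathcal E_j$. Initially $\Phi_0=0$ and $\Psi_0=|Q|\le t$.

Whether a round produces an output is determined by the labels at its start. Both potentials are nonnegative, so Lemmas 5 and 6 give
$$
\mathbb E\,\Phi_R\le\frac{R\,\delta(S)}{\eta B}\le\frac{|Q|}4,\qquad
\mathbb E\,\Psi_R\le t\,e^{-R\eta^2/32}\le\frac14 .
$$
On $\mathcal E_R$ there are two cases. If $A=\emptyset$, then $\Phi_R=|Q|$. If $A\ne\emptyset$, then $\Psi_R\ge1$. By Markov's inequality,
$$
\Pr[\mathcal E_R]\le\Pr[\Phi_R\ge|Q|]+\Pr[\Psi_R\ge1]\le\tfrac12 .\qquad∎
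$$

**Proof of Proposition 8.** In both cases of the definition of $(b,B)$ we have
$$
\frac\theta2\le\frac bB\le\theta,\qquad b-1\le\theta\le\frac{\eta\sigma}{2\kappa},\qquad b\le\sigma. \tag{4}
$$
We first check the hypothesis of Theorem 7. By (4),
$$
1\le t\le\frac{4\sigma}\theta=\frac{64R\kappa}\eta.
$$
Put $\Lambda=\ln(\kappa/\eta)\ge\ln10$, so that $R\le301\eta^{-2}\Lambda$. Then
$$
\ln(4t)\le\ln(256\cdot301)+2\ln\frac1\eta+\ln\Lambda+\Lambda\le5\Lambda+2\Lambda+\Lambda+\Lambda=9\Lambda .
$$
Hence $32\eta^{-2}\ln(4t)\le288\eta^{-2}\Lambda\le R$, as required.

(a) Let $X$ be an output. It contains a token, so $\pi(X)>0$. Theorem 7(a) gives $b\,\tau(X)\le(1+\eta)^3\sigma$. If $b>1$, then $B=1$ and $\delta(X)\le2\eta\,\tau(X)$. So in all cases
$$
(b-1)\,\delta(X)\le2\eta\,b\,\tau(X). \tag{5}
$$
By (2), (4) and (5),
$$
\pi(X)\le(1+2\eta)\,b\,\tau(X)+\eta\sigma\le(e^{5\eta}+\eta)\,\sigma\le(1+10\eta)\,\sigma=(1+\varepsilon)\,\sigma .
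$$

The sparsity bound is trivial if $\delta(X)=0$. Otherwise $\delta(X)+1\le2\delta(X)$, and (2) and (5) give
$$
\pi(X)\ge(1-4\eta)\,b\,\tau(X)\ge\tfrac12\,b\,\tau(X).
$$
By Theorem 7(a) and (4),
$$
\delta(X)\le2\eta B\,\tau(X)\le4\eta\,\frac Bb\,\pi(X)\le\frac{8\eta}\theta\,\pi(X)=128R\,\frac\kappa\sigma\,\pi(X).
$$

(b) By (2) and (4),
$$
|b\,\tau(S)-\pi(S)|\le2\kappa\theta\le\eta\sigma.
$$
Hence $\sigma/(4b)\le\tau(S)\le t$, and in particular $\tau(S)\ge1$. Moreover,
$$
\frac{\eta B}{4R}\,\tau(S)\ge\frac{\eta\sigma}{16R}\cdot\frac Bb\ge\frac{\eta\sigma}{16R\theta}=\kappa\ge\delta(S).
$$
So Theorem 7(b) applies. ∎

**Proof of Theorem 10.** Suppose that $\mathcal C(\phi,s)\ne\emptyset$. A component returned in the preliminary step has empty boundary and is a valid answer. If there is no such component, then $k\ge1$.

Choose $S\in\mathcal C(\phi,s)$ with $\delta(S)=k$. Both $\delta$ and $\pi$ add over components, so the intersection of $S$ with some component also belongs to $\mathcal C(\phi,s)$. Its cut value is at most $k$, and hence equals $k$. We may therefore assume that $S$ lies in one component.

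Let $\kappa^*$ be the power of two with $k\le\kappa^*<2k$. Let $\sigma^*\in\{s,s/2,\dots\}$ satisfy $\sigma^*/2<\pi(S)\le\sigma^*$. Then $\sigma^*\ge1$ and $\kappa^*<2\phi\,\pi(S)\le2\phi\sigma^*$. So this pair is tried unless the algorithm has already stopped.

By Proposition 8(b), with probability at least $1-M^{-D}$ the algorithm stops at a pair $(\kappa,\sigma)$ with $\kappa\le\kappa^*$. Every pair tried has $\sigma\le s$ and $\kappa/\sigma\le2\phi$. Proposition 8(a) then gives $0<\pi(X)\le(1+\varepsilon)s$ and
$$
\delta(X)\le256\left\lceil\frac{300}{\eta^2}\ln\frac{2k}\eta\right\rceil\phi\,\pi(X).
$$
This is the claimed ratio.

There are $O(\log^2M)$ pairs and $O(\log M)$ repetitions for each. Every run has $O(\varepsilon^{-2}\log M)$ rounds, and $B\le M^{O(1)}$ throughout. Summed over the components, one round has the cost stated in Proposition 2. Multiplying gives the stated bounds. ∎

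## B The Free Multiflow

This appendix proves Proposition 2. If there is only one class, take $X_a=V$ and $F=0$. Assume from now on that there are at least two.

Form a network $H$ from $G$ by adding a *terminal* $z_a$ for each class. For each token $u\in g_a$, add an edge of capacity $B$ from $z_a$ to the vertex holding $u$. We identify this edge with $u$. Write $c(e)$ for capacities in $H$, and $\operatorname{cap}(W)$ for the capacity of the cut around a set $W$. For $X\subseteq V$,
$$
\operatorname{cap}(X\cup\{z_a\})=\delta(X)+B\,|g_a\triangle T(X)|. \tag{6}
$$
Call $W\subseteq V(H)$ *tight* if it minimizes $\operatorname{cap}$ among the sets that contain exactly the same terminals.

**Step 1: nested minimum cuts.** Take a balanced rooted binary tree $\mathcal T$ whose leaves are the terminals. Let $Z_x$ be the set of terminals below a node $x$. We construct tight sets $W_x$ with terminal sets $Z_x$, such that the sets of two siblings are disjoint subsets of their parent's set. At the root, take $V(H)$.

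Suppose that $W_x$ is known and $x$ has children $y,y'$. Let $U$ be any tight set with terminals $Z_y$. By submodularity,
$$
\operatorname{cap}(U\cap W_x)+\operatorname{cap}(U\cup W_x)\le\operatorname{cap}(U)+\operatorname{cap}(W_x).
$$
The set $U\cup W_x$ has terminals $Z_x$, so its capacity is at least $\operatorname{cap}(W_x)$. Hence $U\cap W_x$ is tight. We can therefore find $W_y\subseteq W_x$ by one minimum cut computation, with the complement of $W_x$ contracted into the sink.

Likewise there is a tight set $U'\subseteq W_x$ with terminals $Z_{y'}$. Undirected cuts also satisfy
$$
\operatorname{cap}(U'\setminus W_y)+\operatorname{cap}(W_y\setminus U')\le\operatorname{cap}(U')+\operatorname{cap}(W_y).
$$
The set $W_y\setminus U'$ has terminals $Z_y$, so $U'\setminus W_y$ is tight. One more minimum cut computation finds $W_{y'}\subseteq W_x\setminus W_y$.

At the leaf $z_a$, equation (6) shows that $X_a=W_{z_a}\cap V$ minimizes (1), and that $\operatorname{cap}(W_{z_a})=B\lambda_a$.

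**Step 2: flows in the pieces.** Each node $x$ of $\mathcal T$ has a *piece* $H_x$, obtained by contracting sets to single vertices called *ports*. We delete loops and keep parallel edges distinct.

At a leaf $z_a$, contract the complement of $W_{z_a}$. By tightness, a maximum flow from $z_a$ to the port has value $B\lambda_a$. Decompose it into simple paths. They saturate all edges at the port.

At an internal node $x$ with children $y,y'$, contract $W_y$, $W_{y'}$ and the complement of $W_x$ to three ports. At the root, the third port is an isolated vertex. Let $d_1,d_2,d_3$ be the total capacities at the ports. By tightness, every cut that separates port $i$ from the other two has capacity at least $d_i$. In particular the $d_i$ satisfy the triangle inequality, so
$$
x_{ij}=\frac{d_i+d_j-d_l}2\ge0\qquad\text{for }\{i,j,l\}=\{1,2,3\}.
$$
Note that $x_{ij}+x_{il}=d_i$. Consider two supply vectors on the ports,
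$$
h=(d_1,\,-x_{12},\,-x_{13}),\qquad h'=(0,\,x_{23},\,-x_{23}).
$$
Each of $h\pm h'$ has sum zero, and its $i$-th entry is at most $d_i$ in absolute value. A cut either leaves the three ports together or separates one from the other two. So both vectors satisfy the cut condition, and two maximum flow computations give feasible flows $f_\pm$ that route them. Doubling all data makes these computations integral.

Put $f=(f_++f_-)/2$ and $f'=(f_+-f_-)/2$. These flows route $h$ and $h'$, and on every edge
$$
|f(e)|+|f'(e)|=\max\{|f_+(e)|,|f_-(e)|\}\le c(e).
$$
Decompose $f$ and $f'$ into simple paths, discarding cycles. Each path joins two distinct ports, and the paths with an end at port $i$ have total amount $d_i$. Their end edges therefore saturate all edges at that port. In particular, no path passes through a port.

We call the paths found in all the pieces *segments*.

**Step 3: gluing.** Consider adjacent nodes $x,y$ of $\mathcal T$, with $y$ the child, and an edge $e$ leaving $W_y$. In each of $H_x$ and $H_y$, the edge $e$ meets the port that faces the other node. In each piece, the segments that end at this port through $e$ have total amount exactly $c(e)$.

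Join these segments proportionally. A path of amount $\mu$ on one side and a path of amount $\mu'$ on the other give a path of amount $\mu\mu'/c(e)$, in which their copies of $e$ are identified. This preserves the total amount on every segment. Do this for all such $e$ and all edges of $\mathcal T$ in turn. A chain of segments with amounts $\mu_0,\dots,\mu_j$, joined at edges $e_1,\dots,e_j$, receives the amount
$$
\mu_0\prod_{i=1}^j\frac{\mu_i}{c(e_i)}. \tag{7}
$$

A segment in an internal piece joins distinct ports, so a chain never backtracks in $\mathcal T$. A complete chain thus runs between two distinct leaves and has $O(\log M)$ segments. It forms a path in $H$ between two distinct terminals. Its first and last edges are tokens, and all its other edges belong to $G$.

The resulting multiflow respects capacities. Indeed, each vertex $v$ of $H$ is uncontracted in exactly one piece. For an edge $e$ at $v$, the uses of $e$ by the glued paths correspond to its uses by segments in that piece. So its load is at most $c(e)$.

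Let $F_{uv}$ be the total amount of the paths with end edges $u$ and $v$, divided by $B$. This matrix is symmetric and nonnegative.

- Property (a) holds because token edges have capacity $B$ and paths join distinct terminals.
- Property (b) holds because the paths ending at $z_a$ have total amount $B\lambda_a$.
- Property (c) holds because every path from a token in $T(S)$ to a token outside $T(S)$ uses an edge of $G$ leaving $S$.

**Step 4: sampling and cost.** The algorithm does not form the glued paths. It stores only the amount and the two end edges of each segment. For a piece of size $m'$, dynamic trees produce this list of $O(m')$ entries in time $O(m'\log m')$ [27].

To sample $p(u)$, choose a segment that starts with the token edge $u$ in the leaf piece of its class, giving a segment of amount $\mu$ the probability $\mu/B$. With the remaining probability, set $p(u)=u$. On reaching a port through an edge $e$, choose a continuing segment in the next piece, giving one of amount $\mu$ the probability $\mu/c(e)$. On reaching a terminal, return the last token edge. By (7), the result has the required law. With prefix sums and binary search, this takes $O(\log^2M)$ time per token.

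Finally, the sets $W_x$ at any one depth of $\mathcal T$ are disjoint. Every edge used in a computation at $x$ has an end in $W_x$, so each edge of $H$ occurs at no more than two nodes per depth. There are $O(\log M)$ depths and $O(1)$ maximum flows per node. The flow instances therefore have total size $O(M\log M)$, and all other work takes $O(M\log^2M)$ time. ∎
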